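# Finite-one degrees inside a many-one degree: universality and the classification of intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cintioli proved that a nonrecursive many-one degree contains either one or infinitely many finite-one degrees. We show that in the second case these degrees embed every countable partial order, and that they embed a countable lattice if and only if it is distributive. We also classify the closed intervals that occur: they are exactly the countable distributive upper semilattices with least and greatest element. Finally, we construct a many-one degree whose finite-one degrees are densely ordered, and we determine the whole structure for almost every many-one degree.

## 1. Introduction

Write $A\le_{\rm fo}B$ if $A\le_{\rm m}B$ via a computable function all of whose fibres are finite. For a many-one degree $\mathbf d$, let $\mathcal F(\mathbf d)$ be the partial order of the finite-one degrees contained in $\mathbf d$. It is a countable upper semilattice, with join induced by $\oplus$. Its greatest element $\mathbf t$ is the degree of $A\times\mathbb N$, for any $A\in\mathbf d$.

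### Previous results

* Maslova [M] proved that a nonrecursive c.e. many-one degree contains one or infinitely many finite-one degrees, and obtained antichains in the latter case. She also showed that $\mathbf t$ is a single one-one degree. We quote her results from [RSZ] and [C1].
* Richter, Stephan and Zhang [RSZ] solved Odifreddi's problem on antichains of *one-one* degrees. They embedded every computable partial order into the one-one degrees inside any nonrecursive finite-one degree other than $\mathbf t$. The sets in such an embedding are all finite-one equivalent.
* Cintioli [C2] proved that $\mathcal F([A]_{\rm m})$ has a least element and an infinite antichain when $A$ is m-rigid, hence for almost every $A$. In general there need not be a least element [C3].
* For arbitrary nonrecursive $\mathbf d$, the best result we know is Cintioli's theorem [C1] that $\mathcal F(\mathbf d)$ is a singleton or infinite. Its main step interpolates one degree between $[A]_{\rm fo}\ne\mathbf t$ and $\mathbf t$, provided neither $A$ nor $\overline A$ is c.e.

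The paper [C1] asks whether interpolation holds between arbitrary comparable degrees, and whether intervals can be dense.

### New results

A *sublattice* of $\mathcal F(\mathbf d)$ is a subset in which every pair has a supremum and an infimum in $\mathcal F(\mathbf d)$, both lying in the subset. For $\mathbf a=[A]_{\rm fo}$, put $\mathbf a^+=[A\oplus 2\mathbb N]_{\rm fo}$.

**Theorem A.** *Let $\mathbf d$ be nonrecursive and let $\mathbf a\in\mathcal F(\mathbf d)\setminus\{\mathbf t\}$. There is $\mathbf b$ with $\mathbf a\le\mathbf a^+<\mathbf b<\mathbf t$ such that $[\mathbf a^+,\mathbf b]$ is a distributive sublattice of $\mathcal F(\mathbf d)$. The Boolean algebra of computable sets embeds into this interval, preserving joins, meets and both endpoints.*

*Consequently, if $\mathcal F(\mathbf d)$ has more than one element, then:*

1. *every countable partial order, in particular an infinite antichain, embeds into $\mathcal F(\mathbf d)$;*
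2. *a countable lattice is isomorphic to a sublattice of $\mathcal F(\mathbf d)$ if and only if it is distributive.*

This contains both the dichotomy and the interpolation theorem of [C1]. It needs no enumerability hypothesis and does not use Maslova's theorem.

An upper semilattice is *distributive* if $x\le y\vee z$ implies $x=y'\vee z'$ for some $y'\le y$ and $z'\le z$.

**Theorem B.** *For a partial order $D$, the following are equivalent.*

1. *$D$ is a countable distributive upper semilattice with least and greatest element.*
2. *$D$ is isomorphic to an interval $[\mathbf a,\mathbf b]$, with $\mathbf a\le\mathbf b$, of $\mathcal F(\mathbf d)$ for some nonrecursive $\mathbf d$.*
3. *Statement 2 holds with $\mathbf a$ the least element of $\mathcal F(\mathbf d)$.*

Thus interpolation fails in general, and every countable linear order with endpoints occurs as an entire interval. There are $2^{\aleph_0}$ such order types, and each $\mathcal F(\mathbf d)$ has only countably many intervals. So the structures $\mathcal F(\mathbf d)$ have $2^{\aleph_0}$ isomorphism types.

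**Theorem C.**

1. *There is a nonrecursive $\mathbf d$ such that $\mathcal F(\mathbf d)$ is an infinite, densely ordered distributive lattice.*
2. *There is a nonrecursive $\mathbf d$ such that $\mathcal F(\mathbf d)$ is infinite and $\mathbf t$ is not the join of two smaller elements.*
3. *For a comeager, measure-one class of sets $A$, the order $\mathcal F([A]_{\rm m})$ is isomorphic to the lattice of $\Pi^0_2$ sets modulo finite sets, with its least element replaced by a four-element Boolean algebra.*

Parts 2 and 3 show that in Theorem A one can neither require $\mathbf b=\mathbf t$ nor replace $\mathbf a^+$ by $\mathbf a$.

From [C1] we take infinite-fibre profiles, and the use of $\emptyset'$ to certify that an enumeration has finished. Our constructions by successively coarser computable partitions follow the tradition of Lachlan's work on initial segments of the many-one degrees [L]; see also [C4].

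## 2. A representation by $\Pi^0_2$ sets

We identify sets with their characteristic functions. For a computable function $p$, let $I_p=\{y:p^{-1}(y)\text{ is infinite}\}$. This is a $\Pi^0_2$ set.

**Lemma 1** ([C1]). *Every $\Pi^0_2$ set $P$ equals $I_p$ for some computable surjection $p:\mathbb N\to\mathbb N$.*

*Proof.* Write $P=\bigcap_kH_k$ with $\mathbb N=H_0\supseteq H_1\supseteq\cdots$ uniformly c.e. Enumerate $\{(k,y):y\in H_k\}$ without repetitions and project to the second coordinate. ∎

A *ceer* is a c.e. equivalence relation on $\mathbb N$. Fix an effective list $W_0,W_1,\dots$ of all ceers. An *$A$-ceer* is a ceer on each of whose classes $A$ is constant. The equivalence relation generated by two $A$-ceers is again an $A$-ceer.

**Definition.** Write $P\preceq_AQ$ if there is an $A$-ceer $E$ such that every finite $E$-class that meets $P$ also meets $Q$.

If $E$ witnesses $P\preceq_AQ$, so does every larger $A$-ceer. Hence finitely many such inequalities have a common witness, and $\preceq_A$ is a preorder. Write $\approx_A$ for the associated equivalence.

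For a ceer $E$, let $P^E$ be the union of the $E$-classes that are infinite or meet $P$. If $P$ is $\Pi^0_2$, so is $P^E$. Indeed, $x\notin P^E$ if and only if some finite set containing $x$ is $E$-closed and disjoint from $P$, which is a $\Sigma^0_2$ condition. If $E$ is an $A$-ceer, then $P^E\approx_AP$.

**Proposition 2.** *Let $\mathbf a=[A]_{\rm fo}$. For $P\in\Pi^0_2$, put $\mathbf a(P)=[p^{-1}(A)]_{\rm fo}$, where $p$ is any computable surjection with $I_p=P$. This defines a map from the $\Pi^0_2$ sets onto $[\mathbf a,\mathbf t]$, and*
$$\mathbf a(P)\le\mathbf a(Q)\iff P\preceq_AQ.$$
*Moreover, $\mathbf a(\varnothing)=\mathbf a$, $\mathbf a(\mathbb N)=\mathbf t$ and $\mathbf a(P\cup Q)=\mathbf a(P)\vee\mathbf a(Q)$.*

*Proof.* Let $p,q$ be computable surjections. We show that $p^{-1}(A)\le_{\rm fo}q^{-1}(A)$ if and only if $I_p\preceq_AI_q$. This also shows that the map is well defined.

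Suppose $h$ is a finite-one reduction. The pairs $(p(u),q(h(u)))$ generate an $A$-ceer $E$. If $x\in I_p$, then $h(p^{-1}(x))$ is an infinite subset of $q^{-1}([x]_E)$. So if $[x]_E$ is finite, it meets $I_q$.

Conversely, let $E$ witness $I_p\preceq_AI_q$. The sets $T_x=q^{-1}([x]_E)$ are uniformly c.e., and $T_x$ is infinite whenever $x\in I_p$. Let $T_{x,u}$ be the finite part of $T_x$ enumerated in $u$ steps, and let $s(x)=\min q^{-1}(x)$. Define
$$h(u)=\max\bigl(\{s(p(u))\}\cup T_{p(u),u}\bigr).$$
Since $h(u)\in T_{p(u)}$, the computable function $h$ reduces $p^{-1}(A)$ to $q^{-1}(A)$.

Fix $w$. If $h(u)=w$, then $s(p(u))\le w$. As $s$ is injective, this leaves finitely many possibilities for $x=p(u)$. For each of them, either $p^{-1}(x)$ is finite, or $T_x$ is infinite and $h(u)>w$ for all large $u\in p^{-1}(x)$. Thus $h$ is finite-one.

The identity and the projection $\langle x,n\rangle\mapsto x$ give $\mathbf a(\varnothing)=\mathbf a$ and $\mathbf a(\mathbb N)=\mathbf t$. Using $p$ on the even numbers and $q$ on the odd numbers gives the formula for joins.

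Finally, suppose $A\le_{\rm fo}B$ and $B\le_{\rm m}A$ via $f$. Put $p(2x)=x$ and $p(2x+1)=f(x)$. Then $p^{-1}(A)=A\oplus B\equiv_{\rm fo}B$, so the map is onto. ∎

**Lemma 3.** *Every degree in $[\mathbf a,\mathbf a(Q)]$ is $\mathbf a(Q')$ for some $\Pi^0_2$ set $Q'\subseteq Q$. Every closed interval of $\mathcal F(\mathbf d)$ is a distributive upper semilattice.*

*Proof.* Let $E$ witness $P\preceq_AQ$. A finite $E$-class meets $P$ if and only if it meets $Q'=P^E\cap Q$. Hence $P\approx_AQ'$.

Now consider an interval with least element $\mathbf a$, and suppose $\mathbf a\le\mathbf c\le\mathbf a(Q_0)\vee\mathbf a(Q_1)$. Write $\mathbf c=\mathbf a(Q')$ with $Q'\subseteq Q_0\cup Q_1$. Then $\mathbf c=\mathbf a(Q'\cap Q_0)\vee\mathbf a(Q'\cap Q_1)$. ∎

**Lemma 4.** *If $A$ is nonrecursive and $\mathbf a\ne\mathbf t$, then every $A$-ceer has infinitely many finite classes.*

*Proof.* Suppose an $A$-ceer has only finitely many finite classes. Since $A$ and $\overline A$ are infinite, each contains an infinite class. Merge each finite class with an infinite class on the same side of $A$. The result is an $A$-ceer without finite classes. It witnesses $\mathbb N\preceq_A\varnothing$, so $\mathbf a=\mathbf t$. ∎

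## 3. Proof of Theorem A

The following construction does not depend on $A$.

**Lemma 5.** *There are a $\Pi^0_2$ set $P$ and a $\emptyset'$-computable function $\ell:\mathbb N\to\mathbb N$ such that, for every ceer $E$:*

(a) *only finitely many finite $E$-classes contain two or more elements of $P$;*

(b) *if $E$ has infinitely many finite classes, then for each $i$ there are infinitely many $x\in P$ with $\ell(x)=i$ and $[x]_E$ finite.*

*Proof.* We use markers $m_j$, where $j=\langle e,i,n\rangle$ ranges over codes of triples. Initially no marker is placed. Stage $s$ has two steps.

1. Find the least $j=\langle e,i,n\rangle\le s$ such that $m_j$ is not placed and $[s]_{W_e}\subseteq[0,s]$. Place $m_j$ on $s$ and set $\ell(s)=i$. If there is no such $j$, discard $s$ and set $\ell(s)=0$.
2. Do the following simultaneously for all placed markers $m_j$. If there are $e',k<j$ such that $m_k$ is placed and the positions of $m_k$ and $m_j$ lie in one $W_{e'}$-class contained in $[0,s]$, lift $m_j$ and discard its position.

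Each stage asks finitely many $\Sigma^0_1$ or $\Pi^0_1$ questions, so the construction is computable in $\emptyset'$. Hence the set $P$ of numbers that are never discarded is $\Pi^0_2$. It is the set of permanent marker positions.

We show by induction on $j$ that $m_j$ is placed only finitely often. After some stage, every $m_k$ with $k<j$ is either permanently placed or permanently unplaced. Let $G$ be the union of the finite $W_{e'}$-classes, for $e'<j$, that contain one of these permanent positions. Then $G$ is finite. From that stage on, $m_j$ can be lifted only from a position in $G$. Its successive positions increase, so the claim follows.

For (a), suppose a finite $W_e$-class contains the permanent positions of $m_k$ and $m_j$, with $k<j$. Then $j\le e$, since otherwise step 2 would eventually lift $m_j$. So there are only finitely many such classes.

For (b), suppose $W_e$ has infinitely many finite classes, and let $j=\langle e,i,n\rangle$. Assume that $m_j$ is eventually permanently unplaced. Choose $s\ge j$ that is the maximum of a finite $W_e$-class and is later than all activity of $m_0,\dots,m_j$. Step 1 of stage $s$ places one of these markers, a contradiction.

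So $m_j$ has a permanent position $x$. It satisfies $\ell(x)=i$, and $[x]_{W_e}$ is finite. Different values of $n$ give different positions. ∎

Now let $A\in\mathbf a\ne\mathbf t$ be nonrecursive. Fix $x_0\notin A$ and $x_1\in A$, and let $F=\{x_0,x_1\}$. Then $\mathbf a(F)=\mathbf a^+$. To see this, take $p(2x)=x$, and let $p(2x+1)$ be $x_1$ for even $x$ and $x_0$ for odd $x$. Let $P$ and $\ell$ be as in Lemma 5.

**Meets.** Let $Q_0,Q_1$ be $\Pi^0_2$ sets with $F\subseteq Q_0,Q_1\subseteq F\cup P$. We claim that
$$\mathbf a(Q_0)\wedge\mathbf a(Q_1)=\mathbf a(Q_0\cap Q_1)\quad\text{in }\mathcal F(\mathbf d).\tag{1}$$

The right side is a common lower bound. Let $\mathbf c$ be any common lower bound. Then so is $\mathbf c\vee\mathbf a$, which has the form $\mathbf a(S)$. Choose one $A$-ceer $E$ witnessing both $S\preceq_AQ_0$ and $S\preceq_AQ_1$.

A finite $E$-class that meets $S$ but misses $Q_0\cap Q_1$ contains two distinct points of $P$. By Lemma 5(a), there are only finitely many such classes. Merge each of them with the class of the point of $F$ on the same side of $A$. Since $F\subseteq Q_0\cap Q_1$, the resulting $A$-ceer witnesses $S\preceq_AQ_0\cap Q_1$. This proves (1).

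**The embedding.** For computable $X$, define the $\Pi^0_2$ set
$$P_X=F\cup\{x\in P:\ell(x)\in X\}.$$
By Proposition 2 and (1), the map $X\mapsto\mathbf a(P_X)$ preserves joins and meets. It sends $\varnothing$ to $\mathbf a^+$.

Suppose $i\in X\setminus Y$, and let $E$ be any $A$-ceer. By Lemmas 4 and 5, some $x\in P$ with $\ell(x)=i$ has a finite $E$-class that misses $F$ and contains no other point of $P$. This class meets $P_X$ and misses $P_Y$. Hence $P_X\not\preceq_AP_Y$, and the map is an embedding.

Put $\mathbf b=\mathbf a(P_{\mathbb N\setminus\{0\}})$. Then
$$\mathbf a^+<\mathbf b<\mathbf a(P_{\mathbb N})\le\mathbf t.$$
Restricting the map to computable subsets of $\mathbb N\setminus\{0\}$ gives the required embedding.

By Lemma 3, the elements of $[\mathbf a^+,\mathbf b]$ are exactly the degrees $\mathbf a(Q)$ with $Q\in\Pi^0_2$ and $F\subseteq Q\subseteq P_{\mathbb N\setminus\{0\}}$. By (1), the interval is a sublattice and a homomorphic image of a lattice of sets. It is therefore distributive.

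**The consequences.** Every countable partial order embeds into a countable distributive lattice. Every countable distributive lattice embeds into the countable atomless Boolean algebra, which is isomorphic to the algebra of periodic subsets of $\mathbb N$. This gives the asserted embeddings.

Conversely, let $x,y,z$ belong to a sublattice of $\mathcal F(\mathbf d)$. Lemma 3, applied to $[x\wedge y\wedge z,\mathbf t]$, gives $x\wedge(y\vee z)=y'\vee z'$ with $y'\le y$ and $z'\le z$. Then $y'\le x\wedge y$ and $z'\le x\wedge z$, so the distributive law holds. ∎

## 4. Prescribing the $A$-ceers

By Proposition 2, the interval $[\mathbf a,\mathbf t]$ depends only on which ceers are $A$-ceers. We now show how to control this family.

A *condition* is a computable equivalence relation $E$ with two distinct distinguished classes $Z^0$ and $Z^1$. We *extend* a condition by merging classes, keeping the relation computable and keeping $Z^0$ and $Z^1$ apart. A condition *decides* a ceer $W$ if either $W\subseteq E$ or $W$ meets $Z^0\times Z^1$.

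**Lemma 6.**

(a) *Given a condition and a ceer $W$, an extension deciding $W$ can be obtained by merging at most two classes into the distinguished classes.*

(b) *Let $(E_n,Z_n^0,Z_n^1)$ be a sequence of successive extensions, each with at least three classes, such that every ceer is decided by some term. Put $A=\bigcup_nZ_n^1$. Then a ceer is an $A$-ceer if and only if it is contained in some $E_n$. Moreover, $A$ is nonrecursive.*

*Proof.* (a) If $W\not\subseteq E$, choose $(x,y)\in W\setminus E$. After interchanging $x$ and $y$ if necessary, we have $x\notin Z^1$ and $y\notin Z^0$. Merge $[x]_E$ with $Z^0$, and $[y]_E$ with $Z^1$.

(b) For $m\ge n$, the set $Z_m^1$ is $E_n$-closed and disjoint from $Z_n^0$. The same is therefore true of $A$. So each $E_n$ is an $A$-ceer, while a ceer meeting some $Z_n^0\times Z_n^1$ is not. This proves the equivalence.

If $A$ were computable, the ceer with the two classes $A$ and $\overline A$ would be contained in some $E_n$. This is impossible because $E_n$ has at least three classes. ∎

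The sequence of conditions need not be effective. Only its individual terms must be computable.

We will use two consequences of (b).

* $P\preceq_AQ$ holds if and only if all sufficiently late $E_n$ witness it.
* If $A\le_{\rm m}C$ via $f$, then the *kernel* $\{(x,y):f(x)=f(y)\}$ is an $A$-ceer, and so lies in some $E_n$.

## 5. Proof of Theorem B

The implication 3⇒2 is trivial, and 2⇒1 follows from Lemma 3. We prove 1⇒3. We may assume $0\ne1$ in $D$, since the one-element case follows from any other case by taking $\mathbf b=\mathbf a$.

We use the Ershov–Pudlák lemma ([P]; see also [GW]): *every distributive upper semilattice with $0$ is the directed union of its finite distributive subsemilattices containing $0$.* Thus we can write
$$D=\bigcup_nD_n,\qquad\{0,1\}=D_0\subseteq D_1\subseteq\cdots,$$
where each $D_n$ is finite, is closed under joins in $D$, and is a distributive lattice in its own order.

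Let $V_n$ be the set of nonzero join-irreducible elements of $D_n$. Every $d\in D_n$ is the join of $\{v\in V_n:v\le d\}$. Join-irreducible elements of a distributive lattice are join-prime. Hence, for $w\in V_{n+1}$ and $S\subseteq V_n$,
$$w\le\bigvee S\iff w\le v\text{ for some }v\in S.\tag{2}$$

### Frames

A *compression* is a nondecreasing computable surjection $h:\mathbb N\to\mathbb N$. Its fibres are finite. Call $K\subseteq\mathbb N$ *thin* if $h(K)\ne\mathbb N$ for every compression $h$; this is a form of hyperimmunity. The empty set is thin and $\mathbb N$ is not. Subsets of thin sets are thin, and so are images of thin sets under compressions.

Let $V$ be one of the sets $V_n$. A *$V$-frame* consists of a partition of $\mathbb N$ into four infinite computable sets $Z^0,Z^1,U,R$, together with a computable surjection $q:U\to V\times\mathbb N$. We require that, for some thin set $K$,
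$$q^{-1}(v,k)\text{ is infinite}\iff k\in K\qquad(v\in V,\ k\in\mathbb N).\tag{3}$$
The set $K$ is then $\Pi^0_2$. We call $q^{-1}(v,k)$ the *cell* of *type* $v$ and *index* $k$. Since $K\ne\mathbb N$, there is a finite cell of every type.

A frame determines a condition. Its classes are $Z^0$, $Z^1$, the cells, and the singletons from the *reservoir* $R$.

We extend frames by five operations. Below, $R'$ denotes an infinite computable subset of $R$ with $R\setminus R'$ infinite. When $R'$ is used, the new reservoir is $R\setminus R'$.

**Inflate.** Let $K'$ be a thin $\Pi^0_2$ set containing the indices of all infinite cells. By Lemma 1, there is a computable map $R'\to V\times\mathbb N$ whose infinite fibres are exactly those over $V\times K'$. Move $R'$ into $U$ and extend $q$ by this map. Now (3) holds with $K'$.

**Compress.** Given a compression $h$, replace $q$ by $(\mathrm{id}\times h)\circ q$. Now (3) holds with $h(K)$.

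**Copy.** Choose a computable bijection $\beta:\mathbb N\setminus R\to R'$. For each $x\notin R$, add $\beta(x)$ to the class of $x$. The set $K$ is unchanged.

**Decide.** Given a ceer, apply Lemma 6(a). Choose $c$ larger than the index of every cell that was merged into $Z^0$ or $Z^1$. Merge all remaining cells of index less than $c$ into $Z^0$, and subtract $c$ from the other indices. Now (3) holds with $\{k:k+c\in K\}$. This set is thin, because it lies in the image of $K$ under the compression $k\mapsto\max(k-c,0)$.

**Refine.** This turns a $V_n$-frame into a $V_{n+1}$-frame. Let $m=|V_{n+1}|$. For each $v\in V_n$, choose a surjection
$$s_v:\{0,\dots,m-1\}\to\{w\in V_{n+1}:w\le v\}.$$
The target is nonempty because $v\ne0$. Compose $q$ with the finite-one map
$$(v,mk+i)\longmapsto(s_v(i),k)\qquad(0\le i<m).$$
This map is onto $V_{n+1}\times\mathbb N$, by (2) with $S=V_n$.

Each new cell of type $w$ is a finite union of old cells, and the types occurring in this union are exactly the $v\in V_n$ with $w\le v$. All infinite new cells have indices in the thin $\Pi^0_2$ set $K'=\{\lfloor k/m\rfloor:k\in K\}$. Finish by inflating with $K'$, which restores (3).

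### Patterns

A set $Q$ has *pattern* $S\subseteq V$ in a $V$-frame if $Q\cap R=\varnothing$ and, for every finite cell $C$,
$$C\cap Q\ne\varnothing\iff\text{the type of }C\text{ belongs to }S.$$

**Lemma 7.** *The first four operations preserve patterns. Refine changes a pattern $S\subseteq V_n$ into $\{w\in V_{n+1}:w\le\bigvee S\}$, which has the same join as $S$.*

*Proof.* The reservoir only shrinks. After any operation, a finite new cell is a union of one or more finite old cells and some points of the old reservoir. Those reservoir points are not in $Q$.

For the first four operations, these old cells all have the type of the new cell. For Refine, a new cell of type $w$ contains old cells of exactly the types $v\ge w$. So a finite new cell of type $w$ meets $Q$ if and only if $w\le v$ for some $v\in S$. Now apply (2). ∎

**Lemma 8.** *Let $Q$ be a $\Pi^0_2$ set disjoint from the reservoir of a frame. After finitely many applications of Inflate and Compress, $Q$ has a pattern.*

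*Proof.* Treat the types $v\in V$ one at a time. In the current frame, with equivalence relation $E$, put
$$K_v=\{k:q^{-1}(v,k)\text{ is infinite or meets }Q\}.$$
This set contains $K$. It is $\Pi^0_2$, since $k\in K_v$ if and only if $\min q^{-1}(v,k)\in Q^E$.

If $K_v$ is thin, inflate with $K_v$. Afterwards no finite cell of type $v$ meets $Q$.

Otherwise, compress with some $h$ such that $h(K_v)=\mathbb N$. Afterwards every finite cell of type $v$ meets $Q$.

By the argument of Lemma 7, either outcome persists while the remaining types are treated. ∎

### The construction

Start with the $V_0$-frame given by
$$U=4\mathbb N,\quad Z^0=4\mathbb N+1,\quad Z^1=4\mathbb N+2,\quad R=4\mathbb N+3,\quad q(4k)=(1,k).$$
List the $\Pi^0_2$ subsets of $4\mathbb N$ as $Q_0,Q_1,\dots$. Round $n$ begins with a $V_n$-frame and has four steps:

1. Decide $W_n$.
2. Give $Q_n$ a pattern, using Lemma 8.
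3. Copy.
4. Refine.

Apply Lemma 6(b) to the resulting sequence of frames. It yields a nonrecursive set $A$. Put $\mathbf d=[A]_{\rm m}$, $\mathbf a=[A]_{\rm fo}$ and $\mathbf b=\mathbf a(4\mathbb N)$.

**The interval $[\mathbf a,\mathbf b]$ is isomorphic to $D$.** Say that $Q$ has *value* $d$ if, in some frame of the construction, it has a pattern with join $d$. By Lemma 7, it then has the pattern $\{v\in V:v\le d\}$ in every sufficiently late $V$-frame.

Suppose $Q$ and $Q'$ have values $d$ and $d'$, and consider a sufficiently late $V$-frame. The only finite classes that can meet $Q$ are cells, and there is a finite cell of every type. So this frame witnesses $Q\preceq_AQ'$ exactly when
$$\{v\in V:v\le d\}\subseteq\{v\in V:v\le d'\},$$
that is, exactly when $d\le d'$. Lemma 6 therefore gives
$$Q\preceq_AQ'\iff d\le d'.\tag{4}$$

Every $d\in D_n$ is the value of a computable set: in a $V_n$-frame, take the union of all cells whose type is at most $d$. The set $4\mathbb N$ has value $1$. By (4) and Proposition 2, sending $d$ to $\mathbf a(Q)$, for any $\Pi^0_2$ set $Q$ of value $d$, is a well-defined order embedding of $D$ into $[\mathbf a,\mathbf b]$.

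By Lemma 3, every element of this interval is some $\mathbf a(Q_n)$. Since $Q_n$ receives a value in round $n$, the embedding is onto.

**The degree $\mathbf a$ is least in $\mathcal F(\mathbf d)$.** Let $C\in\mathbf d$, and let $A\le_{\rm m}C$ via $f$. Choose a frame whose relation contains the kernel of $f$ and to which Copy is about to be applied. Then $f$ is injective on the reservoir $R$ of this frame.

Let $\beta$ be the map used in that application of Copy. Put $g(x)=x$ for $x\in R$, and $g(x)=\beta(x)$ for $x\notin R$. Then $g$ is computable, is at most two-to-one, takes its values in $R$, and satisfies $A(g(x))=A(x)$. Hence $f\circ g$ witnesses $A\le_{\rm fo}C$. ∎

## 6. Proof of Theorem C

### Part 1: a dense example

Use conditions in which $Z^0$ and $Z^1$ are infinite and all other classes are singletons. The set $R=\mathbb N\setminus(Z^0\cup Z^1)$ is kept partitioned into finitely many infinite computable *pieces*. Start with one piece, and list all pairs $Q\subseteq P$ of $\Pi^0_2$ sets. Round $n$ treats the $n$-th pair as follows.

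1. Decide $W_n$ by Lemma 6(a). This removes at most two points from $R$.
2. Whenever a piece has an infinite computable subset disjoint from $P\setminus Q$, shrink the piece to such a subset. Merge the removed points into $Z^0$.
3. Split each piece into four infinite computable sets. Keep two as new pieces, merge one into $Z^0$, and merge one into $Z^1$.

Let $A$ be given by Lemma 6(b). Write $R_n,Z_n^0,Z_n^1$ for the sets at the start of round $n$.

Any many-one reduction $f$ of $A$ to a set $C$ is injective on some $R_n$. By step 3, $R_n$ contains an infinite computable subset of $\overline A$ and one of $A$. Let $g$ map $Z_n^0$ and $Z_n^1$ computably and injectively into these two subsets, respectively, and fix $R_n$ pointwise. Then $f\circ g$ witnesses $A\le_{\rm fo}C$. So $\mathcal F([A]_{\rm m})=[\mathbf a,\mathbf t]$.

By Lemma 6,
$$P\preceq_AQ\iff P\cap R_n\subseteq Q\text{ for some }n.$$
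Thus $\approx_A$ is a congruence on the lattice of $\Pi^0_2$ sets, and $\mathcal F([A]_{\rm m})$ is the quotient lattice. It is distributive, and $\mathbf a\ne\mathbf t$.

Suppose $\mathbf a(Q)<\mathbf a(P)$. Replacing $P$ by $P\cup Q$, assume $Q\subseteq P$. When this pair was treated, some piece $C$ had no infinite computable subset disjoint from $P\setminus Q$. Otherwise step 2 would have ensured $P\preceq_AQ$.

Let $C_0,C_1$ be the two pieces obtained from $C$ in step 3. For all later $m$, the set $C_i\cap R_m$ is an infinite computable subset of $C$, so it meets $P\setminus Q$. Therefore the two degrees
$$\mathbf a\bigl(Q\cup(P\cap C_i)\bigr),\qquad i=0,1,$$
are incomparable. They must then lie strictly between $\mathbf a(Q)$ and $\mathbf a(P)$. So the lattice is dense, and hence infinite. ∎

### Part 2: a join-irreducible top

**Lemma 9.** *For every $\Pi^0_2$ set $K$, there is a finite-one computable function $h$ with $h(K)=\mathbb N$ or $h(\overline K)=\mathbb N$.*

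*Proof.* If $K$ has an infinite computable subset $Y$, take $h(x)=|\{y\in Y:y<x\}|$.

Otherwise write $K=\bigcap_jH_j$, where the sets $H_j$ are decreasing and uniformly c.e., with stage approximations $H_{j,s}$. Define $h$ by recursion. Put $F_{i,s}=\{x<s:h(x)=i\}$, and let $h(s)$ be the least $i$ such that
$$F_{i,s}\subseteq H_{|F_{i,s}|,s}.$$
Such an $i$ exists, because some $F_{i,s}$ is empty.

If $h^{-1}(i)$ were infinite, each of its elements would belong to $H_j$ for arbitrarily large $j$. It would then be an infinite computable subset of $K$. So $h$ is finite-one.

If $h^{-1}(i)\subseteq K$, then $i$ satisfies the displayed test at all large stages. This gives $h(s)\le i$ for all large $s$, which is impossible for a finite-one function. So $h^{-1}(i)$ meets $\overline K$ for every $i$. ∎

Now use conditions all of whose classes, including $Z^0$ and $Z^1$, are finite. Start with equality, $Z^0=\{0\}$ and $Z^1=\{1\}$.

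In round $n$, first decide $W_n$ by Lemma 6(a), obtaining a relation $E$. List its undistinguished classes as $C_0,C_1,\dots$, in order of their least elements. For the $n$-th $\Pi^0_2$ set $P$, the set
$$K=\{k:C_k\cap P\ne\varnothing\}=\{k:\min C_k\in P^E\}$$
is $\Pi^0_2$. Take $h$ from Lemma 9, and merge $C_k$ with $C_{k'}$ whenever $h(k)=h(k')$. All classes remain finite. Now either every undistinguished class meets $P$, or every undistinguished class meets $\overline P$.

Let $A$ be given by Lemma 6(b). Every $A$-ceer has only finite classes. Hence every many-one reduction from $A$ is finite-one, and $\mathbf a$ is least. Also $\mathbb N\not\preceq_A\varnothing$, so $\mathcal F([A]_{\rm m})$ is infinite by Theorem A.

Suppose $\mathbf a(P)\vee\mathbf a(Q)=\mathbf t$, and let $E$ witness $\mathbb N\preceq_AP\cup Q$. Replacing $P,Q$ by $P^E,Q^E$, we may assume $P\cup Q=\mathbb N$. After the round treating $P$, one of $P,Q$ meets every undistinguished class.

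In that condition $Z^0$ and $Z^1$ are finite, while $A$ and $\overline A$ are infinite. So each $Z^c$ can be merged with an undistinguished class on the same side of $A$. The resulting $A$-ceer witnesses $\mathbb N\preceq_AP$ or $\mathbb N\preceq_AQ$. Hence $\mathbf a(P)=\mathbf t$ or $\mathbf a(Q)=\mathbf t$. ∎

### Part 3: the typical structure

Consider the sets $A$ with the following two properties.

(i) Every $A$-ceer contains only finitely many pairs $(x,y)$ with $x\ne y$.

(ii) Every infinite $\Pi^0_2$ set meets both $A$ and $\overline A$.

A ceer with infinitely many nontrivial pairs contains infinitely many pairwise disjoint ones. So the sets $A$ that are constant on all its classes form a closed null class. The sets $A$ that are constant on a fixed infinite set also form a closed null class. Closed null classes are nowhere dense, and only countably many are involved. Hence (i) and (ii) hold on a comeager class of measure one.

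Fix such an $A$. By (i), every many-one reduction from $A$ is finite-one, so $\mathbf a$ is least, as in [C2]. Write $A[P]=\{A(x):x\in P\}$. We claim that
$$P\preceq_AQ\iff P\setminus Q\text{ is finite and }A[P]\subseteq A[Q].$$
For the forward direction, (i) says that all classes of a witnessing ceer are finite and almost all are singletons. For the converse, link each of the finitely many points of $P\setminus Q$ to a point of $Q$ on the same side of $A$.

The finite sets $P$ therefore give four degrees, ordered like the subsets $A[P]$ of $\{0,1\}$. The largest of them is $\mathbf a^+$. By (ii), the infinite $\Pi^0_2$ sets give degrees strictly above $\mathbf a^+$, ordered by inclusion modulo finite sets. Proposition 2 completes the proof. ∎

## References

[C1] P. Cintioli, *Every nonrecursive many-one degree contains either one or infinitely many finite-one degrees*, arXiv:2609.00419 (2026).

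[C2] P. Cintioli, *m-Rigidity and finite-one degrees inside typical many-one degrees*, arXiv:2603.02600 (2026).

[C3] P. Cintioli, *A computably enumerable many-one degree with no least finite-one degree*, arXiv:2604.10879 (2026).

[C4] P. Cintioli, *A bounded finite-one degree whose one-one degrees form exactly a dense linear order*, arXiv:2609.08092 (2026).

[GW] K. R. Goodearl and F. Wehrung, *Representations of distributive semilattices in ideal lattices of various algebraic structures*, Algebra Universalis 45 (2001), 71–102.

[L] A. H. Lachlan, *Initial segments of many-one degrees*, Canadian Journal of Mathematics 22 (1970), 75–85.

[M] T. M. Maslova, *Bounded m-reducibilities* (Russian), Veroyatnostnye Metody i Kibernetika 15 (1979).

[P] P. Pudlák, *On congruence lattices of lattices*, Algebra Universalis 20 (1985), 96–114.

[RSZ] L. Richter, F. Stephan and X. Zhang, *Chains and antichains inside many-one degrees and variants*, arXiv:2607.06218 (2026).
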